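\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage{esint}
\usepackage[hyperfootnotes=false,colorlinks,breaklinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}^3}
\newcommand{\AntiDiv}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[A short proof of non-uniqueness]{A short proof of non-uniqueness for a logarithmically supercritical hyperdissipative Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
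\subjclass[2020]{Primary 35Q30; secondary 76D03, 76D05}
\keywords{Navier-Stokes equations, convex integration, non-uniqueness, Lions exponent}

\begin{abstract}
Romito and Triggiano \cite{RT25} showed that weak solutions of finite kinetic energy of the three dimensional Navier-Stokes equations are not unique when the critical dissipation $(-\Delta)^{5/4}$ is divided by a logarithm to a power $\beta>\frac{29}{2}$. A short and self-contained proof of their theorem is given, which works for every $\beta>0$. The building blocks are thin needles of fluid that travel at their own velocity. They need no temporal corrector, and the logarithm enters only through the integrability of one convolution kernel.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{MainEq}
  \begin{cases}
    \partial_tu+\Div(u\otimes u)+\nu(-\Delta)^{\theta,\beta}u+\nabla p=0,\\
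    \Div u=0,
  \end{cases}
\end{equation}
for a velocity field of zero mean on $\T=(\R/2\pi\Z)^3$. Here $\nu>0$ and $(-\Delta)^{\theta,\beta}=|\nabla|^{2\theta}T_M$, where $|\nabla|^{s}$ and $T_M$ vanish on constants and have Fourier symbols
\[
  |k|^{s}\qquad\text{and}\qquad M(k)=\log^{-\beta}(10+|k|_1),\qquad k\in\Z^3\setminus\{0\},
\]
with $|k|_1=|k_1|+|k_2|+|k_3|$.

For $\beta=0$, smooth solutions are global as soon as $\theta\geq\frac54$ \cite{L69}, and $\theta=\frac54$ is the exponent at which the kinetic energy is scale invariant. Tao \cite{T09} and Barbato, Morandin and Romito \cite{BMR14} showed that global regularity survives a mild logarithmic weakening of this critical dissipation.

Weak solutions behave differently. Buckmaster and Vicol \cite{BV19} proved that they are not unique in $C_tL^2_x$ for $\theta=1$, and this was extended to all $\theta<\frac54$ in \cite{LT20,BCV22}. For $\theta\geq\frac54$, non-uniqueness in supercritical spaces is proved in \cite{LQZZ22}. Non-uniqueness in $C_tL^2_x$ for the two dimensional equations, which are also energy critical, has recently been announced in \cite{2D26}. Romito and Triggiano \cite{RT25} treated \eqref{MainEq} in $C_tL^2_x$ for $\theta=\frac54$ and $\beta>\frac{29}{2}$. Their proof, the only one we know of, combines Beltrami waves modulated by Fej\'er kernels, a temporal corrector, singular integrals in Orlicz spaces, and bounds on Lebesgue constants. The number $\frac{29}2$ comes from balancing the resulting logarithmic losses.

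We prove their theorem without any of these tools, and for all $\beta>0$. The starting point is that a piece of fluid which moves at its own velocity,
\[
  W(t,x)=\mu\,\xi\,\mathbf 1_E(x-\mu t\xi),\qquad |\xi|=1,
\]
solves $\partial_tW+\Div(W\otimes W)=0$ exactly, because $\mathbf 1_E^2=\mathbf 1_E$. If $E$ is a long thin cylinder parallel to $\xi$, which we call a \emph{needle}, then $\Div W$ lives on the two small ends. After smoothing, the Leray projection therefore hardly changes $W$ in $L^2$. A needle whose length varies in time produces a force, and a lattice of such needles cancels a rank-one Reynolds stress. Finally, shrinking the needles at fixed shape and energy keeps $|\nabla|^{3/2}W$ bounded in $L^1$ and sends it weakly to zero. Since $T_M$ is compact on $L^1$, this disposes of the dissipation, with no logarithms to count.

Several ingredients are borrowed. The iteration on the Reynolds stress goes back to De Lellis and Sz\'ekelyhidi \cite{DS13}, its concentrated version to \cite{BV19}, and the form of our iteration lemma to \cite{LT20,RT25}. Adding one rank-one term at a time is an idea of Nash \cite{N54}. Travelling concentrated profiles appear in \cite{BV19,MS20}, and the intermittent jets of \cite{BCV22} are elongated for the same reason as our needles. Closest to our mechanism is the work of Bru\`e, Colombo and Kumar \cite{BCK24}, adapted to the three dimensional Navier-Stokes equations by Nguyen and Wang \cite{NW26}. There, a self-propelled vortex changes size according to the stress, and the resulting force cancels the stress on average in time, the remainder being absorbed by a temporal corrector. What we add is the use of an approximate indicator function as the profile and of its length as the amplitude, together with the compactness argument for the dissipation.

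Section~\ref{s:main} deduces the theorem from an iteration lemma. Section~\ref{s:mult} contains three elementary facts on Fourier multipliers, and the iteration lemma is proved in Section~\ref{s:iter}.

\subsection{Notations}
From now on $\theta=\frac54$ and $\beta>0$. For a function $f$ on $\R\times\T$ we set
\[
  \|f\|_p=\sup_{t\in\R}\|f(t)\|_{L^p(\T)},\qquad
  [f]=\bigl\||\nabla|^{\frac32}T_Mf\bigr\|_1,\qquad
  Lf=\nu|\nabla|^{\frac52}T_Mf.
\]
Matrices carry the Frobenius norm. Fourier coefficients and convolutions on $\T$ are normalized by $\hat f(k)=\fint f e^{-ik\cdot x}\,dx$ and $\widehat{K*f}=\hat K\hat f$. With $\Delta^{-1}=-|\nabla|^{-2}$, the Leray projector onto divergence-free fields of zero mean and a symmetric anti-divergence are given by
\[
  P_Hf=f-\fint f-\nabla\Delta^{-1}\Div f,\qquad
  \AntiDiv f=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^T.
\]
Since $\Div\AntiDiv f=f-\fint f+\nabla\Delta^{-1}\Div f$, we have
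\begin{equation}\label{AntiDiv}
  P_H\Div\AntiDiv f=P_Hf.
\end{equation}

\section{Main result}\label{s:main}

\begin{defn}
A weakly continuous map $v:\R\to L^2(\T,\R^3)$ with $P_Hv=v$ is a weak solution of \eqref{MainEq} if
\begin{equation}\label{Weak}
  \int_\R\int_{\T}v\cdot\bigl(\partial_t\varphi+(v\cdot\nabla)\varphi-L\varphi\bigr)\,dx\,dt=0
\end{equation}
for every divergence-free $\varphi\in C^\infty_c(\R\times\T,\R^3)$.\footnote{In the arXiv version of \cite{RT25} the term $\partial_t\varphi$ is printed with the opposite sign. The two conventions are exchanged by $t\mapsto-t$, and the proof below covers both.}
\end{defn}

For $\beta>\frac{29}2$ the following statement is the main theorem of \cite{RT25}.

\begin{thm}\label{MainThm}
Let $\theta=\frac54$ and $\beta>0$. Let $u:[0,\infty)\times\T\to\R^3$ be smooth, divergence-free, of zero spatial mean and compactly supported in time. For every $\epsilon>0$ the system \eqref{MainEq} has a weak solution $v\in C(\R,L^2(\T,\R^3))$, compactly supported in time, such that
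\[
  \sup_{t\geq0}\bigl\||\nabla|^{\frac32}T_M(v-u)(t)\bigr\|_{L^1(\T)}\leq\epsilon.
\]
Moreover, infinitely many weak solutions have zero initial condition.
\end{thm}

Fix a bounded open interval $J\subset\R$. We call \emph{approximate solution} a pair $(v,R)$, with components in $C^\infty_c(J\times\T)$, such that
\begin{equation}\label{ApproxEq}
  \partial_tv+Lv+P_H\Div(v\otimes v)=P_H\Div R,\qquad P_Hv=v,\qquad R=R^T.
\end{equation}

\begin{lemma}[Iteration Lemma]\label{IterLemma}
Let $\delta,\delta'>0$ and let $(v,R)$ be an approximate solution with $\|R\|_1\leq\delta$. There is an approximate solution $(v',R')$ with
\[
  \|R'\|_1\leq\delta',\qquad [v'-v]\leq\delta',\qquad \|v'-v\|_2\leq C\delta^{\frac12},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{oss}[On the parameter $\beta$]\label{r:beta}
The only property of $T_M$ used in the lemma is that it is the convolution with a real integrable function. This holds equally for the radial symbol $\log^{-\beta}(10+|k|)$: in the proof of Lemma~\ref{Kernels}, take for $P_\tau$ the periodized Poisson kernel of the half-space. The theorem thus reaches the range $0<\beta\leq1$ of \cite{T09,BMR14}, and closes the gap pointed out in \cite{RT25}. There is no conflict with global regularity, since a non-zero solution that starts from rest violates the energy inequality.
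\end{oss}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Extend $u$ smoothly to negative times, multiply by a cut-off in time equal to $1$ for $t\geq0$, and apply $P_H$. We may thus assume that $u\in C^\infty_c(J\times\T)$ for some bounded open interval $J$, and that $P_Hu=u$. By \eqref{AntiDiv},
\[
  v_0=u,\qquad R_0=u\otimes u+\AntiDiv(\partial_tu+Lu)
\]
is an approximate solution. Let $\delta_0=1+\|R_0\|_1$ and $\delta_q=2^{-q}\epsilon$ for $q\geq1$. Lemma~\ref{IterLemma} yields approximate solutions $(v_q,R_q)$ with
\[
  \|R_q\|_1\leq\delta_q,\qquad [v_{q+1}-v_q]\leq\delta_{q+1},\qquad \|v_{q+1}-v_q\|_2\leq C\delta_q^{\frac12}.
\]
Hence $v_q$ converges uniformly in $L^2$ to some $v\in C(\R,L^2)$, which vanishes for $t\notin J$. Since $\|v_q\otimes v_q-v\otimes v\|_1\to0$ and $\|R_q\|_1\to0$, testing \eqref{ApproxEq} with $\varphi$ gives \eqref{Weak} in the limit. The sequence $|\nabla|^{3/2}T_M(v_q-u)$ converges in $C(\R,L^1)$, necessarily to the distribution $|\nabla|^{3/2}T_M(v-u)$. Therefore $[v-u]\leq\sum_{q\geq1}\delta_q=\epsilon$.

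For the last assertion take $J=(1,2)$ and any $u\neq0$ as above, so that $[u]>0$. Apply the construction to $u,2u,3u,\dots$ with $\epsilon=[u]/3$. The resulting solutions vanish for $t\leq1$, and they are pairwise distinct by the triangle inequality.
\end{proof}

\section{Preliminaries on Fourier multipliers}\label{s:mult}

Let $G_\tau$ be the heat kernel on $\T$, so that $\hat G_\tau(k)=e^{-\tau|k|^2}$. It is a periodized Gaussian, hence for every multi-index $\alpha$
\begin{equation}\label{Heat}
  \|\partial^\alpha G_\tau\|_{L^1}\leq C_\alpha\tau^{-|\alpha|/2},\qquad\tau>0.
\end{equation}
We shall also use the classical subordination formula
\begin{equation}\label{Gamma}
  z^{-a}=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}e^{-\tau z}\,d\tau,\qquad z,a>0.
\end{equation}

\begin{lemma}\label{Kernels}
The operator $T_M$ and the components of $\AntiDiv$ are convolutions with functions in $L^1(\T)$.
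\end{lemma}
\begin{proof}
The kernel of $\partial_i\Delta^{-1}$ is $-\int_0^\infty\partial_iG_\tau\,d\tau$. This integral converges in $L^1$, by \eqref{Heat} for small $\tau$ and by the exponential decay of $\partial_iG_\tau$ for large $\tau$.

As for $T_M$, two applications of \eqref{Gamma} give, for $z>1$,
\[
  \log^{-\beta}z=\int_0^\infty\frac{a^{\beta-1}z^{-a}}{\Gamma(\beta)}\,da=\int_0^\infty e^{-\tau z}\omega(\tau)\,d\tau,
  \quad
  \omega(\tau)=\int_0^\infty\frac{a^{\beta-1}\tau^{a-1}}{\Gamma(\beta)\Gamma(a)}\,da.
\]
The function $P_\tau(x)=\sum_ke^{-\tau|k|_1}e^{ik\cdot x}$ is a product of three Poisson kernels of the circle, so it is positive and has mean $1$. By Tonelli's theorem,
\[
  K=\int_0^\infty e^{-10\tau}\omega(\tau)P_\tau\,d\tau\geq0
\]
has finite mean $\log^{-\beta}10$. Then $\hat K(k)=\log^{-\beta}(10+|k|_1)$ by Fubini's theorem, and $K-\fint K$ is the kernel of $T_M$.
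\end{proof}

\begin{lemma}\label{Compact}
Let $K\in L^1(\T)$. If $\sup_n\|f_n\|_1<\infty$ and $\sup_t|\hat f_n(t,k)|\to0$ for each $k\in\Z^3$, then $\|K*f_n\|_1\to0$.
\end{lemma}
\begin{proof}
For a trigonometric polynomial $Q$ we clearly have $\|Q*f_n\|_1\to0$. Hence $\limsup_n\|K*f_n\|_1\leq\|K-Q\|_{L^1}\sup_n\|f_n\|_1$, and such $Q$ are dense in $L^1$.
\end{proof}

\begin{lemma}\label{Diss}
Let $\alpha$ be a multi-index and $A=\partial^\alpha|\nabla|^{\frac32-|\alpha|}$. If $f_r$ are smooth functions such that $r^{-\frac32}\|f_r\|_1+r^{\frac12}\|\Delta f_r\|_1$ stays bounded as $r\to0$, then $\|T_MAf_r\|_1\to0$.
\end{lemma}
\begin{proof}
By \eqref{Gamma} with $z=|k|^2$ and $a=\frac14+\frac{|\alpha|}2$,
\[
  Af=-\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}\,\partial^\alpha\Delta(G_\tau*f)\,d\tau.
\]
Let $\Delta$ fall on $f$ for $\tau<r^2$, and on $G_\tau$ for $\tau>r^2$. Then \eqref{Heat} gives
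\[
  \|Af\|_1\leq C\|\Delta f\|_1\int_0^{r^2}\tau^{-\frac34}\,d\tau+C\|f\|_1\int_{r^2}^\infty\tau^{-\frac74}\,d\tau.
\]
Thus $\|Af_r\|_1$ is bounded. Also $|\widehat{Af_r}(t,k)|\leq|k|^{\frac32}\|f_r\|_1\to0$, and Lemmas~\ref{Kernels} and~\ref{Compact} apply.
\end{proof}

\section{Proof of the Iteration Lemma}\label{s:iter}

We first show how to add a single non-negative rank-one term to the stress. The Iteration Lemma will follow by doing so a fixed number of times.

\begin{prop}\label{RankOne}
Let $(v,R)$ be an approximate solution, $\xi\in\R^3$ a unit vector, and $0\leq b\in C^\infty_c(J\times\T)$. There are approximate solutions
\[
  (v+w_n,\ R+b\,\xi\otimes\xi+S_n),\qquad n\geq1,
\]
such that $\|S_n\|_1\to0$, $[w_n]\to0$ and $\limsup_n\|w_n\|_2^2\leq\|b\|_1$.
\end{prop}

The construction has two parameters: the number $n^3$ of needles, and their width $r$, which is chosen after $n$. We mostly omit them from the notation. The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $b$ and $v$, but not on $n$, $r$ or $t$.

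\subsection{Needles}
Use orthonormal coordinates $y=(y',y_3)$ on $\R^3$ with $y_3=\xi\cdot y$. Fix a smooth non-decreasing function $\Theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Mollifying the indicator function of the centred disc of area $1$, we obtain a smooth $\psi:\R^2\to[0,1]$, supported in the unit disc, with
\[
  \int\psi=1,\qquad\int\psi^2\geq1-\frac1n.
\]
The needle of length $s\geq0$ and the profile of its ends are
\[
  \Psi_s(y)=\psi(y')\bigl(\Theta(y_3)-\Theta(y_3-s)\bigr),\qquad\phi(y)=\psi(y')\Theta'(y_3).
\]
Thus $0\leq\Psi_s\leq1$ and $\Psi_0=0$, while $\phi$ is a probability density with $\|\phi\|_{L^{6/5}}\lesssim1$. Both $\Psi_s$ and $\phi(\cdot-s\xi)$ are supported in $\{|y|\leq s+2\}$, and
\begin{equation}\label{NeedleDer}
  \partial_s\Psi_s=\phi(\cdot-s\xi),\qquad\xi\cdot\nabla\Psi_s=\phi-\phi(\cdot-s\xi).
\end{equation}
Since $\Psi_s(y)=\psi(y')$ for $1\leq y_3\leq s$, we have $\int\Psi_s^2\geq(1-\frac1n)(s-1)$. Hence
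\begin{equation}\label{NeedleMass}
  \int\Psi_s=s,\qquad\int(\Psi_s-\Psi_s^2)\leq1+\frac sn.
\end{equation}

\subsection{The perturbation}
Set $h=2\pi/n$ and $\ell=n^5$, and define the speed $\mu>0$ by
\begin{equation}\label{Speed}
  \mu^2\ell r^3=h^3.
\end{equation}
We always take $r$ so small that
\begin{equation}\label{Small}
  r(\ell\|b\|_\infty+2)\leq\frac1n,\qquad\mu\geq n.
\end{equation}
Place a needle at each point of a moving lattice, with length proportional to the value of $b$ at that point:
\begin{gather*}
  x_j(t)=hj+\mu t\xi,\qquad s_j(t)=\ell\,b(t,x_j(t)),\qquad j\in\Z^3,\\
  F(t,x)=\sum_{j\in\Z^3}\Psi_{s_j(t)}\Bigl(\frac{x-x_j(t)}r\Bigr).
\end{gather*}
By \eqref{Small}, the $j$-th term is supported in the closed ball $B_j$ of centre $x_j(t)$ and radius $1/n$, and these balls are disjoint. So $0\leq F\leq1$. Moreover $F$ is smooth, $2\pi$-periodic in $x$, and vanishes at all times at which $b(t,\cdot)\equiv0$. The perturbation is
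\[
  w=P_HW,\qquad W=\mu F\xi.
\]

From now on we work on $\T$, and sums over $j$ run over $\{1,\dots,n\}^3$. The points $x_j(t)$ are the centres of cubes of side $h$ that tile $\T$, so
\begin{equation}\label{Riemann}
  h^3\sum_jf(x_j(t))=\int_{\T}f+O\Bigl(\frac{\|\nabla f\|_{L^\infty}}n\Bigr),\qquad f\in C^1(\T).
\end{equation}

\begin{lemma}\label{MainEstimate}
If $r=r(n)$ is small enough, then $\|W\|_2^2\leq\|b\|_1+O(1/n)$ and
\[
  \mu^2\|F-F^2\|_1+\|w-W\|_2+\|w\|_1+[w]+\|\AntiDiv LW\|_1\lesssim\frac1n.
\]
\end{lemma}
\begin{proof}
By \eqref{NeedleMass}, \eqref{Speed} and \eqref{Riemann},
\[
  \mu^2\int_{\T}F=\mu^2r^3\sum_js_j=h^3\sum_jb(t,x_j)\leq\|b\|_1+O(1/n).
\]
As $F^2\leq F$, this gives the bound on $\|W\|_2$, and also $\|W\|_1\lesssim1/\mu\leq1/n$. In the same way,
\[
  \mu^2\int_{\T}(F-F^2)\leq\mu^2r^3\sum_j\Bigl(1+\frac{s_j}n\Bigr)=\frac{(2\pi)^3}\ell+\frac{h^3}n\sum_jb(t,x_j)\lesssim\frac1n.
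\]

By \eqref{NeedleDer}, each needle contributes to $\Div W=\mu\,\xi\cdot\nabla F$ two translates of $\pm\mu r^{-1}\phi(\cdot/r)$, whatever its length. Therefore
\[
  \|\Div W\|_{6/5}\lesssim n^3\mu r^{\frac32}=n^3\Bigl(\frac{h^3}\ell\Bigr)^{\frac12}\lesssim\frac1n.
\]
The dual of the Sobolev embedding $H^1(\T)\subset L^6(\T)$ gives
\[
  \|w-W\|_2=\Bigl\|\fint W+\nabla\Delta^{-1}\Div W\Bigr\|_2\lesssim\|W\|_1+\|\Div W\|_{6/5}\lesssim\frac1n,
\]
and then $\|w\|_1\lesssim\|W\|_1+\|w-W\|_2\lesssim1/n$.

So far any $r$ satisfying \eqref{Small} will do. Now keep $n$ fixed and let $r\to0$. Then $\mu$ is a fixed multiple of $r^{-3/2}$ and the lengths $s_j$ stay in a fixed bounded interval. With $C_n$ independent of $r$, we thus have
\[
  \|W\|_1\leq C_nr^{\frac32},\qquad\|\Delta W\|_1\leq C_n\,\mu\,r^{-2}r^3,
\]
so that $W$ satisfies the hypothesis of Lemma~\ref{Diss}. That lemma applies to every component of
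\begin{align*}
  |\nabla|^{\frac32}T_Mw&=T_M\bigl(|\nabla|^{\frac32}W+\nabla\Div|\nabla|^{-\frac12}W\bigr),\\
  \AntiDiv LW&=-\nu\,T_M|\nabla|^{\frac12}\bigl(\nabla W+(\nabla W)^T\bigr).
\end{align*}
Hence $[w]+\|\AntiDiv LW\|_1\leq1/n$ for small $r$.
\end{proof}

We fix such an $r$ for each $n$. The two assertions on $w_n=w$ in Proposition~\ref{RankOne} are then proved.

\subsection{Estimating the stress}
Set $g=\mu(\partial_t+\mu\,\xi\cdot\nabla)F$. Then
\[
  \partial_tW+\Div(\mu^2F\,\xi\otimes\xi)=g\,\xi=\Div(b\,\xi\otimes\xi)+(g-\xi\cdot\nabla b)\,\xi.
\]
Apply $P_H$, which commutes with $\partial_t$ and $L$, and use \eqref{AntiDiv} and \eqref{ApproxEq}. We find that $(v+w,R+b\,\xi\otimes\xi+S)$ is an approximate solution, with
\[
  S=\underbrace{w\otimes w-\mu^2F\,\xi\otimes\xi}_{\text{corrector error}}
   +\underbrace{v\otimes w+w\otimes v+\AntiDiv LW}_{\text{linear error}}
   +\underbrace{\AntiDiv\bigl((g-\xi\cdot\nabla b)\,\xi\bigr)}_{\text{oscillation error}}.
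\]
It remains to see that $\|S\|_1\to0$ as $n\to\infty$.

\subsubsection{Corrector and linear errors}
Since $W\otimes W=\mu^2F^2\,\xi\otimes\xi$, the norm $\|\cdot\|_1$ of the sum of these two errors is at most
\[
  \|w-W\|_2\bigl(\|w\|_2+\|W\|_2\bigr)+\mu^2\|F-F^2\|_1+2\|v\|_\infty\|w\|_1+\|\AntiDiv LW\|_1,
\]
which is $O(1/n)$ by Lemma~\ref{MainEstimate}.

\subsubsection{Oscillation error}
The operator $\partial_t+\mu\,\xi\cdot\nabla$ annihilates $x-x_j(t)$, so in $F$ it acts only on the lengths, and $\dot s_j=\ell\mu\,(\xi\cdot\nabla b+\mu^{-1}\partial_tb)(t,x_j)$. By \eqref{NeedleDer} and \eqref{Speed},
\[
  g=h^3\sum_j\bigl(\xi\cdot\nabla b+\mu^{-1}\partial_tb\bigr)(t,x_j)\,\phi_j,\qquad
  \phi_j=r^{-3}\phi\Bigl(\frac{x-x_j}r-s_j\xi\Bigr).
\]
Each $\phi_j$ is a probability density supported in $B_j$, and $\mu\geq n$. Hence $\|g\|_1\lesssim1$ and, for each $k\in\Z^3$,
\[
  \int_{\T}g\,e^{-ik\cdot x}\,dx=h^3\sum_j(\xi\cdot\nabla b)(t,x_j)\,e^{-ik\cdot x_j}+O\Bigl(\frac{1+|k|}n\Bigr).
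\]
By \eqref{Riemann}, the $k$-th Fourier coefficient of $g-\xi\cdot\nabla b$ is therefore $O((1+|k|)/n)$, uniformly in $t$. Lemmas~\ref{Kernels} and~\ref{Compact} show that the oscillation error tends to zero in the norm $\|\cdot\|_1$. Proposition~\ref{RankOne} is proved.

\subsubsection{Conclusion of the proof}
Let $(v,R)$, $\delta$ and $\delta'$ be as in Lemma~\ref{IterLemma}. Choose $\chi\in C^\infty_c(J,[0,1])$ equal to $1$ on the time support of $R$, and set $\rho=\chi\sqrt{\delta^2+|R|^2}$. Then $\rho\in C^\infty_c(J\times\T)$, $\rho\geq|R|$ and $\|\rho\|_1\leq((2\pi)^3+1)\delta$. With $e_1,e_2,e_3$ the canonical basis and $I_3$ the identity matrix, expanding the products gives
\[
  R+\frac14\sum_{i,j=1}^3\sum_{\pm}(\rho\mp R_{ij})\,(e_i\pm e_j)\otimes(e_i\pm e_j)=3\rho I_3.
\]
Three of the eighteen summands vanish. Each of the other fifteen has the form $b\,\xi\otimes\xi$, with $|\xi|=1$, $b\in C^\infty_c(J\times\T)$ and $0\leq b\leq2\rho$. Apply Proposition~\ref{RankOne} to them one after the other, each time with $n$ so large that
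\[
  \|S_n\|_1\leq\frac{\delta'}{15},\qquad[w_n]\leq\frac{\delta'}{15},\qquad\|w_n\|_2^2\leq2\|\rho\|_1+\delta.
\]
We end with an approximate solution $(v',3\rho I_3+R')$ such that $\|R'\|_1\leq\delta'$, $[v'-v]\leq\delta'$ and $\|v'-v\|_2\leq C\delta^{1/2}$. Since $P_H\Div(\rho I_3)=P_H\nabla\rho=0$, the pair $(v',R')$ is an approximate solution too. Lemma~\ref{IterLemma}, and with it Theorem~\ref{MainThm}, is proved.\qed

\end{document}
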